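# The composition conjecture for polynomial Abel equations: a proof in coprime and prime-power degrees, and non-integrable counterexamples

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let p, q ∈ ℂ[x] be nonzero and let a ≠ b. The Abel equation

$$y'=p(x)y^2+q(x)y^3\tag{1}$$

has a *center* on [a,b] if y(a)=y(b) for every small solution. Put

$$P=\int_a^x p,\qquad Q=\int_a^x q,\qquad n=\deg P,\qquad m=\deg Q .$$

The *composition condition* requires P, Q ∈ ℂ[W] for a polynomial W with W(a)=W(b). It implies a center. The composition conjecture of Briskin, Françoise and Yomdin [1] asserted the converse.

**Known results.**

- The conjecture was verified for small degrees and for special families; see the survey [6].
- Its infinitesimal version, the polynomial moment problem, was solved by Pakovich and Muzychuk [12]. Pakovich [11] proved the conjecture for real centers that persist when q is replaced by εq.
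- With one of P, Q fixed, the dimension of the set of non-composition centers was bounded in [2, 3].
- Giné, Grau and Santallusia [7] found a counterexample with (n,m)=(5,10).
- Gavrilov [5] showed that composition centers form irreducible components of the center set. He also constructed non-composition centers with Darboux first integrals, including the one in [7].

To my knowledge, the conjecture was not known for any infinite set of degree pairs without further assumptions on the coefficients. Even the case p=2x, conjectured by Yang and Tang [15], had only partial answers, such as deg q ≤ 5 [9]. All the counterexamples I know of are Darboux integrable.

**New results.** Put N=n if m ≤ 2n, and N=m if m>2n. For m ≤ 2n let c=lim_{x→∞} Q/P². Call (1) *resonant* if m=2n and 1−8c is the square of a nonzero element of ℚ(ζ_n), where ζ_n=e^{2πi/n}. In particular, equations with m ≠ 2n are never resonant.

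**Theorem A.**

1. If gcd(n,m)=1, then (1) has no center.
2. If N is a prime power and (1) is not resonant, then every center satisfies the composition condition.
3. Let gcd(n,m)=2, and suppose that m ≤ 2n, or 4 | m, or n=2. Then every center satisfies the composition condition.

Part 1 alone covers a set of degree pairs of density 6/π². Parts 1 and 3 give the following.

**Corollary.** The composition conjecture holds whenever p or q has degree at most one. In particular the Yang–Tang conjecture is true: y′=2xy²+q(x)y³ has a center on [−1,1] if and only if q is odd.

One might expect every center to be either a composition center or integrable. This is false.

**Theorem B.** Let n ≥ 7 be odd and let κ ∈ ℂ. Put

$$E=x^3-x,\quad A=(n+1)x^2-(n-3),\quad B=(n+1)x+\kappa,\quad M=-(n-2)x^2+2\kappa x+n-4,$$

$$p=x^{n-5}(2BE-2AM+ME'-M'E),\qquad q=x^{2n-10}E\,(AM^2-2BME+2nE^2).$$

Then (1) has a center on [−1,1]. If κ is transcendental, the composition condition fails and (1) has no Liouvillian first integral.

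Finally, the resonance hypothesis in Theorem A cannot be dropped.

**Theorem C.** For every n ≥ 5 there is a non-composition center with rational coefficients and (deg P, deg Q)=(n,2n).

The example of [7] has 1−8c=1/16. Those of Theorems B and C have 1−8c=(2n−1)^{−2}.

The proof of Theorem A is arithmetic. A center limits the denominators of the Taylor coefficients of the flow, while the expansion at x=∞ shows that larger denominators occur. The idea of isolating a large prime in a denominator comes from Boyarchenko's argument for polynomial moments, presented in [4]. Proposition 4 below is a nonlinear counterpart of the conditions on Puiseux expansions in [13].

## 2. The equation at infinity

In §§2–4 we normalize a=−1 and b=1, and put ν=max(n, m/2). Let

$$F(x,y)=\sum_{k\ge0}F_k(x)y^{k+1}$$

be the value at −1 of the solution through (x,y). This is a first integral, so, as in [1],

$$F_{-1}=0,\quad F_0=1,\quad F_k'=-k\,pF_{k-1}-(k-1)\,qF_{k-2},\quad F_k(-1)=0\quad(k\ge1).\tag{2}$$

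Thus deg F_k ≤ νk. There is a center exactly when F_k(1)=0 for all k ≥ 1.

After rescaling y, choose a coordinate w=x+w₀+w₁/x+⋯ at infinity as follows.

- **Case I (m ≤ 2n):** P=wⁿ and Q=cw^{2n}+∑_{i<2n} s_i w^i. Put δ=√(1−8c), with δ=1 if c=0.
- **Case II (m>2n):** Q=w^m/2 and P=∑_{i≤n} s_i w^i.

We say that a monomial w^i y^k has *exponent* i and *deficit* νk−i. The substitutions

$$y\mapsto y\Big(1+\sum_{k\ge1}\sum_{i\le\nu k}c_{ik}w^iy^k\Big)$$

form a group 𝒢, which contains F. We use the same terminology with the coordinate h below in place of y. Write θ=w∂_w and γ_t=4^{−t}·binom(2t,t).

**Lemma 1.** There is a coordinate h ∈ 𝒢 in which (1) becomes θh=hΩ(w,h), where all terms of Ω have positive deficit, and Ω has the following form.

In Case I, Ω=∑_{i<2n} Λ_i, where

$$\Lambda_i=i\,s_i\sum_{k\ge2}R_k\,w^{i+n(k-2)}h^k,\qquad R_k=\frac1{(k-2)!}\prod_{t=2}^{k-2}\frac{k+(k-2t)\delta}2 .\tag{3}$$

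In particular, R_k=1 if m<2n.

In Case II, with τ=w^m h²,

$$\Omega=\frac m2\,\tau\sum_{r\ge1}(Ph)^r(1-\tau)^{-r/2}.\tag{4}$$

The summand r=1 equals ∑Λ_i, where

$$\Lambda_i=\frac m2\,s_i\sum_{t\ge0}\gamma_t\,w^{i+m(t+1)}h^{2t+3}.\tag{5}$$

*Proof.* In Case I put τ=wⁿy and

$$D=1+\tau+2c\tau^2=(1+u\tau)(1+v\tau),\qquad u,v=(1\pm\delta)/2 .$$

Define η(τ)=τ+⋯ by τη′/η=1/D, and let h=w^{−n}η(τ). Along solutions,

$$\theta\log h=w^{-2n}\,\theta(Q-cw^{2n})\,\tau^2/D .$$

It remains to show that τ²/D=∑R_kη^k. The case k=2 is clear, and by continuity we may assume δ ≠ 0. With λ=u/δ we have η=τ(1+uτ)^{−λ}(1+vτ)^{λ−1}. Substituting ξ=τ/(1+vτ), the coefficient of η^k for k ≥ 3 is

$$\operatorname{Res}\frac{\tau\,d\tau}{D^2\eta^k}=[\xi^{k-2}]\,(1+\delta\xi)^{k\lambda-2}(1-v\xi)=\frac{\delta^{k-3}}{k-2}\binom{k\lambda-2}{k-3}=R_k .$$

In Case II put z=1/y+P, so that (z−P)dz+dQ=0. Let h=(z²+w^m)^{−1/2}=y+⋯. Then

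$$d(h^{-2})=2P\,dz=-\frac{2P\,dQ}{z-P},\qquad z=h^{-1}(1-\tau)^{1/2},$$

which gives (4). ∎

Write F=hG(w,h). Denote the coefficients of w^i h^k in G and Ω by G_{ik} and Ω_{ik}.

**Lemma 2.** Let d | N. Let e be the largest integer with s_e ≠ 0 and d ∤ e, and let j be the deficit of Λ_e. If d ∤ i, then G_{ik}=Ω_{ik}=0 in deficits less than j. In deficit j, the coefficient Ω_{ik} is that of Λ_e, and iG_{ik}=−Ω_{ik}.

*Proof.* The statements about Ω follow from (3) and (4). Since F is a first integral,

$$iG_{ik}=-\sum_{i_1+i_2=i,\;k_1+k_2=k}(k_2+1)\,\Omega_{i_1k_1}G_{i_2k_2}.$$

Hence the part of G of deficit 0 is 1. If d ∤ i, then in each summand d ∤ i₁ or d ∤ i₂. The claim follows by induction on the deficit. ∎

**Passing to a number field.** We shall derive contradictions from a center with a given exponent e. For this we may assume that all data lie in a Galois number field K containing ζ_N and, in Case I, δ.

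To see this, take the algebra over ℚ̄ generated by the coefficients of P and Q, by δ, and by the inverses of s_e and of the leading coefficients. It contains all the s_i and the coefficients of all the F_k. A ℚ̄-homomorphism from it to ℚ̄ preserves the center and the integers n, m, e. If δ is transcendental, Chevalley's theorem lets us send it to any algebraic number outside a finite set. So non-resonance can also be preserved.

Below, ℓ is a sufficiently large prime, 𝔩 is a prime of K above it, 𝒪 is the local ring at 𝔩, and val is the valuation with val(ℓ)=1. "Integral" means lying in 𝒪. The expansions of w in x and of x in w have integral coefficients.

## 3. Coprime and prime-power degrees

**Lemma 3.** If (1) has a center, then F_k ∈ 𝒪[x] whenever νk<2ℓ.

*Proof.* By induction and (2), F_k′ ∈ 𝒪[x]. Write F_k=∑_{0<i<2ℓ} a_i(x+1)^i. Then ia_i ∈ 𝒪, so a_i ∈ 𝒪 for i ≠ ℓ. The equation F_k(1)=0 now gives a_ℓ ∈ 𝒪. ∎

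The next obstruction holds in all degrees.

**Proposition 4.** Suppose that (1) is not resonant and has a center. Let d | N, and let e be the largest integer with s_e ≠ 0 and d ∤ e. Then gcd(e,N)>1.

*Proof.* Suppose gcd(e,N)=1, and take a large prime ℓ ≡ e (mod N). The sum Λ_e has a term in w^ℓh^k with νk=ℓ+j<2ℓ. Since N ≥ 2, we have ν ≥ 3/2, and hence k<ℓ.

Through order k, the change of coordinate between y and h is integral, because its construction divides only by 2 and by integers at most k. Lemma 3 therefore gives G_{ℓk} ∈ 𝒪. By Lemma 2,

$$\Omega_{\ell k}\equiv0\pmod{\mathfrak l}.\tag{6}$$

In Case II, (6) says that γ_t ≡ 0, where ℓ=e+m(t+1). But m ≥ 3, so 2t<ℓ and γ_t is a unit.

In Case I, (6) says that R_k ≡ 0. By (3), this is false if δ=1 or δ=0. In the remaining non-resonant cases δ ∉ ℚ(ζ_n). Some element of Gal(K/ℚ) then sends ζ_n to ζ_n^e and moves δ. By Chebotarev's theorem we can choose arbitrarily large ℓ ≡ e (mod n), and 𝔩 above it, with δ mod 𝔩 ∉ 𝔽_ℓ. Then no factor k+(k−2t)δ vanishes modulo 𝔩, which again contradicts (6). ∎

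**Proof of Theorem A(1).** If N=1, then P is linear and F₁(1)=−P(1) ≠ 0. Otherwise m ≠ 2n, and we apply Proposition 4 with d=N. Here e=m in Case I and e=n in Case II, so e is coprime to N. ∎

Call (P,Q) *primitive* if ℂ(P,Q)=ℂ(x). By the polynomial form of Lüroth's theorem, we can always write P=P̃(W) and Q=Q̃(W), with W a polynomial and (P̃,Q̃) primitive.

If the center is not a composition center, then W(a) ≠ W(b), and (P̃,Q̃) has a center on [W(a),W(b)]. This reduction divides n, m and N by deg W, and leaves c unchanged. So it preserves non-resonance.

For a primitive pair and a divisor d>1 of N, some s_i with d ∤ i is nonzero. Otherwise x=w+⋯ would belong to ℂ((w^{−d})).

**Proof of Theorem A(2).** Reduce to a primitive pair. The case N=1 is impossible as above, so N is a positive power of a prime d. The exponent e attached to d exists and is coprime to N. This contradicts Proposition 4. ∎

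## 4. Degrees with greatest common divisor two

We prove Theorem A(3). By part 1 and the reduction above, a non-composition center with gcd(n,m)=2 is primitive. Suppose there is one.

First let n=2 and m ≤ 4. The equations F_k(1)=0 for k ≤ 3 give P(1)=Q(1)=∫_{−1}^1 P dQ=0. So P is a multiple of x²−1, and the odd part of Q is a multiple of x³−x. The integral forces this odd part to vanish, contradicting primitivity.

We are therefore in Case I with n ≥ 4 and m<2n, or in Case II with m ≥ 6. Let e₁=m in Case I and e₁=n in Case II. Let e<e₁ be the largest odd integer with s_e ≠ 0. Write j₁<j₂ for the deficits of Λ_{e₁} and Λ_e. The part of Ω of least deficit is Λ_{e₁}, which is even in w.

### 4.1 Transport from w to −w

Regard F as a function of (w,h), and define φ by

$$F\big(-w,\,h(1+\varphi)\big)=F(w,h).$$

By Lemma 2 with d=2, all terms of φ have deficit at least j₂, and the part of deficit j₂ is odd in w. Put ϑ=h∂_h. Differentiating along solutions gives

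$$\theta\varphi=(1+\varphi)\big[\Omega(-w,h(1+\varphi))-\Omega(w,h)\big]-\Omega\,\vartheta\varphi .\tag{7}$$

**Lemma 5.** Fix J. For large ℓ, every coefficient φ_{ik} with deficit at most J and νk<ℓ² satisfies

$$\operatorname{val}\varphi_{ik}\ge-\frac{\nu k}{3\ell}.\tag{8}$$

*Proof.* The elements of 𝒢 that satisfy these bounds form a subgroup. It contains the changes between y and h, which are integral to all orders in the present cases. We factor the transport from w to −w through the point −x.

Let Σ(x,y)=∑Σ_k(x)y^{k+1} be the transport from x to −x. Then deg Σ_k ≤ νk, and

$$\Sigma_x=-(py^2+qy^3)\Sigma_y-p(-x)\Sigma^2-q(-x)\Sigma^3 .$$

Because of the center, Σ(x₀,y)=y at the three points x₀=0, 1, −1. The differential equation then shows that all derivatives of Σ_k at these points are integral.

Suppose the least valuation of a coefficient of Σ_k is −r<0. Since val(t!)=⌊t/ℓ⌋ for t<ℓ², the nonzero polynomial ℓ^rΣ_k mod 𝔩 vanishes to order at least rℓ at each of the three points. Hence 3rℓ ≤ νk, and Σ satisfies the bounds.

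Let x̄ be the point with coordinate −w. The transport from −x to x̄ is

$$\sum_{t\ge0}\frac{(\bar x+x)^t}{t!}\,(\mathcal D^ty)(-x,y),\qquad \mathcal D=\partial_x+(py^2+qy^3)\partial_y .$$

Here x̄+x ∈ 𝒪[[1/w]], and 𝒟 raises deficits by at least one. So this transport is integral in deficits at most J once ℓ>J. ∎

### 4.2 Denominators propagate

Fix an invertible residue class modulo N whose primes satisfy 2ℓ ≡ e₁ (mod N). Such a class exists because gcd(e₁/2, N/2)=1. Choose 𝔩 above each prime ℓ of the class.

Call a deficit j *bad* if, for some fixed integer μ ≥ 1 and infinitely many of these ℓ, the coefficient of φ with deficit j and exponent μℓ is not integral.

**Lemma 6.** No deficit is bad.

*Proof.* Let j\* be the least bad deficit, and take the least μ for it. Note that j\* ≥ j₂>j₁. Put J=j\*+μj₁ and C=3μ+1. We consider only monomials with deficit at most J and νk ≤ Cℓ.

Those with exponent 0 have finitely many fixed coefficients, which are integral for large ℓ. Every other coefficient of φ is obtained from (7) by dividing by its exponent i. This lowers the valuation by at most 1, and only if ℓ | i.

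By induction on the deficit, the following holds for infinitely many ℓ. The series φ is integral in deficits below j\*. In deficit j\*, its non-integral coefficients have valuation −1 and exponents divisible by ℓ, and the least such exponent is μℓ.

We claim that a term of φ of valuation −r<0 has deficit at least j\*+(r−1)j₁, and that equality forces ℓ | i. This follows by induction on the deficit. Each term on the right of (7) is an integer times one coefficient of Ω times some coefficients of φ. If it has valuation −r<0, its deficit is at least j\*+rj₁, because j\*>j₁. Equality requires a single factor from φ, of deficit j\*+(r−1)j₁, and a factor from Λ_{e₁}. The terms of this kind come from φϑΛ_{e₁}−Λ_{e₁}ϑφ. Dividing by i proves the claim.

Define series in a variable X over 𝒪/𝔩, modulo X^C, as follows.

- The coefficient of X^t in Φ_r is the reduction of the coefficient of ℓ^{r+1}φ with deficit j\*+rj₁ and exponent tℓ.
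- The coefficient of X^t in α is the reduction of the coefficient of Λ_{e₁} with exponent tℓ.

On a monomial with deficit j and exponent divisible by ℓ, the operator ϑ acts modulo ℓ as multiplication by j/ν. Therefore

$$X\Phi_{r+1}'=-\frac{j^*+(r-1)j_1}{\nu}\,\alpha\,\Phi_r\qquad(0\le r<\mu),$$

and the scalar factor is a unit.

The series α has order exactly 2. Indeed, its exponents satisfy t ≡ 2 (mod N). Its coefficient of X² is a unit by (3) in Case I, and by (5) and m ≥ 6 in Case II.

Since Φ₀ has order μ, it follows that Φ_μ has order 3μ. So φ has a coefficient of valuation −(μ+1) with νk=3μℓ+J. This contradicts (8). ∎

### 4.3 There is a bad deficit

In deficit j₂, equation (7) reads θφ=−2Λ_e. Let 0<μ<N satisfy μℓ ≡ e (mod N). If the coefficient of Λ_e with exponent μℓ is a unit for all large ℓ in our class, then j₂ is bad.

**Case I.** That coefficient is es_e, so j₂ is bad.

**Case II with 4 | m.** Replacing the class of ℓ by that of ℓ+m/2 is allowed, and changes the odd number μ by m/2. So we can arrange μ<m/2. The relevant γ_t in (5) then has 2t<ℓ, so j₂ is bad.

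**Case II with n=2.** Here P is even and Q is not. Let m′ be the degree of the odd part of Q. From Q(x̄)=Q(x) we get deg(x̄+x)=m′−m+1. Hence

$$e=\deg\big(P(\bar x)-P(x)\big)=m'-m+2>-m .$$

Proposition 4 excludes e=±1, so −m<e ≤ −3.

Take ℓ ≡ 1 (mod m), and put β=1+e/m and t₀=β(ℓ−1). The term t=t₀ of Λ_e has exponent (m+e)ℓ. If β ≤ 1/2, then γ_{t₀} is a unit and j₂ is bad.

Suppose now that β>1/2, and consider the deficit j₁+j₂. Let i=e+2+m(T+2) and k=2T+6. Equations (4), (5) and (7) give

$$i\,\varphi_{ik}=-ms_2s_e\Big(2+\sum_{t=0}^T\gamma_t\gamma_{T-t}\frac{T-2t}{t+\beta}\Big).$$

Since ∑_t γ_tγ_{T−t}=1, this becomes

$$i\,\varphi_{ik}=-ms_2s_e\,(T+2\beta)\,U_T,\qquad U_T=\sum_{t=0}^T\frac{\gamma_t\gamma_{T-t}}{t+\beta}.\tag{9}$$

Put t₁=2(ℓ−1)/m−1 and T₀=t₀+t₁. Then T₀<ℓ, because e ≤ −3. For both T=T₀ and T=T₀+ℓ, the exponent i is a fixed multiple of ℓ, and T+2β ≡ (e−2)/m is a unit.

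The number γ_{t₀} has valuation 1 and γ_{t₁} is a unit, so ρ=γ_{t₀}γ_{t₁}/ℓ is a unit. Modulo ℓ we have

$$\gamma_t\equiv0\ \ (\ell/2<t<\ell),\qquad \gamma_{t+\ell}\equiv\tfrac12\gamma_t\ \ (0\le t<\ell),\qquad \gamma_{t_0+\ell}/\gamma_{t_0}\equiv\tfrac32 .$$

All three follow from γ_t=∏_{s≤t}(2s−1)/(2s).

By the first two congruences, the terms with t ≢ t₀ (mod ℓ) contribute equally to U_{T₀} and U_{T₀+ℓ} modulo ℓ. The remaining terms give

$$U_{T_0+\ell}-U_{T_0}\equiv\rho\Big(\frac1{2\beta}+\frac3{2(\beta+1)}-\frac1\beta\Big)=\rho\,\frac{2\beta-1}{2\beta(\beta+1)}\not\equiv0 .$$

So one of the two sums is a unit, and (9) shows that j₁+j₂ is bad.

In every case we have contradicted Lemma 6. Theorem A is proved. ∎

## 5. Proof of Theorem B

Put r=(n−3)/2 ≥ 2.

### 5.1 The center

Consider the system

$$\dot T=T(T-1)+2\kappa Tv+(nT+n-4)v^2,\qquad \dot v=v\big((r+2)T-r+\kappa v+nv^2\big).\tag{10}$$

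Under the degree-two substitution T=x²+2xv it becomes

$$2\dot x=E+Mv,\qquad 2\dot v=v(A+2Bv+2nv^2).$$

To check this, expand Ṫ=2(x+v)ẋ+2xv̇ in powers of v.

Let S=x^{2r}(x²−1)²=x^{n−5}E², so that S′/S=A/E. The function z=1/v satisfies

$$\frac{dz}{dx}=-\frac{Az^2+2Bz+2n}{Ez+M}.$$

Hence u=S(z+M/E) satisfies u′=−p−q/u, with p and q as in the theorem. So y=1/u satisfies (1).

In (10) put Y=v/(T^r(T−1)²). Then v is divisible by T²(T−1)²Y, and the equation of the orbits takes the form

$$\frac{dY}{dT}=\frac{Y^2a_1(T,Y)}{1+Ya_2(T,Y)}$$

with polynomials a₁ and a₂. It is regular along the whole line Y=0. So it has a holomorphic first integral Φ near {|T| ≤ 2}×{0} with Φ(1,Y)=Y.

The map (x,y)↦(T,Y) is given by

$$v=\frac{Sy}{1-x^{n-5}EMy},\qquad T=x^2+2xv,\qquad Y=\frac vS\Big(1+\frac{2v}x\Big)^{-r}\Big(1+\frac{2xv}{x^2-1}\Big)^{-2}.$$

It is holomorphic near [−1,1]×{0}, and it sends both (1,y) and (−1,y) to (1,y). The pull-back of Φ is therefore a first integral of (1) that equals y at x=±1. This proves that there is a center.

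### 5.2 Failure of the composition condition

The leading coefficients of P and Q do not depend on κ. At κ=0,

$$P=(2n-1)x^n-4(n-2)x^{n-2}+\cdots,\qquad Q=\frac{n(n-1)}2x^{2n}-\frac{2n^3-7n^2+8n-4}{n-1}x^{2n-2}+\cdots .$$

The coefficient of x^{2n−2} in Q−cP² belongs to ℚ[κ], and at κ=0 it equals

$$-\frac{(n-2)(3n-2)}{(n-1)(2n-1)}\neq0 .$$

For transcendental κ, the degree of Q−cP² is therefore 2n−1 or 2n−2. Both are coprime to n. So P, Q ∈ ℂ[W] forces deg W=1, and then W(1) ≠ W(−1).

### 5.3 No Liouvillian first integral

We use Singer's theorem [14]: if the equation ω=0, for a rational 1-form ω on ℂ², has a Liouvillian first integral, then

$$d\omega=\eta\wedge\omega\quad\text{for some closed rational 1-form }\eta.\tag{11}$$

Property (11) is preserved by birational maps and by multiplying ω by a rational function. It also descends through a map of degree two, by averaging η with its conjugate. So it suffices to show that (10) does not satisfy (11). Suppose that it does.

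**Degeneration.** Replace v by v/κ. The form defining (10) becomes ω₀+εω₁ with ε=κ^{−2}, where ω₀ defines

$$\dot T=T(T-1+2v),\qquad \dot v=v\big((r+2)T-r+v\big).$$

By the Nullstellensatz, η may be taken with coefficients algebraic over ℚ(ε). Since ε is transcendental, we can expand η as a Puiseux series in ε.

If no negative power occurs, the constant term gives (11) for ω₀. Otherwise the leading term is a nonzero closed form gω₀ with g rational, and −dg/g gives (11) for ω₀.

In the coordinates X=T/v and Z=1/v, we conclude that (11) holds for

$$\omega=Z\big(1+(r+2)X-rZ\big)dX+X\big(1-(r+1)X+(r-1)Z\big)dZ .$$

**Forms with a double pole.** Let χ be a closed meromorphic form with a pole of order exactly two along X=0, and suppose χ∧ω is holomorphic there. Closedness gives

$$\chi=-d\big(\psi(Z)/X\big)+\sigma\,dX/X+\text{holomorphic},$$

with ψ ≠ 0 and a constant residue σ. The polar part of χ∧ω gives

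$$\frac{\psi'}{\psi}=-\frac{1+(r-1)Z}{Z(1-rZ)},\qquad\text{so}\qquad \psi=\text{const}\cdot Z^{-1}(1-rZ)^{2-1/r}.\tag{12}$$

Along Z=0 the corresponding function is const·X^{−1}(1−(r+1)X)^{2+1/(r+1)}. Since r ≥ 2, neither function is single-valued.

**The saddle at the origin.** Let ξ=X(1+⋯)∂_X−Z(1+⋯)∂_Z be the quadratic vector field annihilating ω. Then

$$\xi\big(\log(XZ)+(2r+3)X+(2r-1)Z\big)$$

is a quadratic form in which XZ has coefficient −(2r+1). Thus the first saddle quantity is nonzero.

By the Poincaré–Dulac theorem [10], there are formal coordinates X̃=X·unit and Z̃=Z·unit in which the foliation is defined by the closed form

$$\chi=\frac{dU}{U\,g(U)}+\frac{d\tilde X}{\tilde X},\qquad U=\tilde X\tilde Z,$$

where g has a simple zero at 0. So χ=ω/f with f=(XZ)²·unit, and **the residues of χ along the two axes differ by 1.**

We have η−df/f=Hχ, where H is a formal meromorphic first integral. Such an H is constant. Indeed, its zeros and poles lie on the axes, which are the only formal invariant curves, so a nonzero H equals (XZ)^i·unit. If H were nonconstant, subtracting a constant if necessary would give i ≠ 0. The nonzero saddle quantity excludes this.

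If H ≠ 0, the rational form η has a double pole along X=0. This contradicts (12).

If H=0, then f is a constant multiple of exp∫η. Hence χ=ω/f converges, and it continues along any path in the line X=0 that avoids a finite set. By (12), a loop around Z=1/r multiplies χ by a constant different from 1. The residue along X=0 stays constant during this continuation, so it must be zero. In the same way the residue along Z=0 is zero. But the two residues differ by 1.

This contradiction proves Theorem B. ∎

## 6. Proof of Theorem C

We use a first integral of the general type studied in [8]. Put S=x²(x−1)^{n−2} and

$$\alpha_1=\frac{2S}x,\quad \alpha_2=-\frac{(n-2)S}{x-1},\quad \alpha_3=(n-1)S,\qquad (m_1,m_2,m_3)=(2,\,n-2,\,1-n).$$

Let H=∏(z−α_i)^{m_i} and Π=∏(z−α_i). We have ∑m_i=1 and ∑m_i/α_i=0, and H(x,0) is constant. Therefore

$$\frac{H_z}H=\frac{z(z-Z)}\Pi,\qquad \frac{H_x}H=\frac{z(b_1z+b_0)}\Pi$$

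with Z, b₀, b₁ ∈ ℚ[x]. In the variable y=1/(z−Z), the level curves of H satisfy (1) with p=Z′+b₁ and q=b₁Z+b₀.

At x=0 and x=1, all the α_i and Z vanish, so H=1/y there. Thus there is a center on [0,1], and H=1/F, where F is the first integral of §2 normalized at a=0.

Put μ_k=∑m_iα_i^k. Expanding H at z=∞ gives P=∑α_i−2μ₁ and Q=(μ₁²−μ₂)/2. Their leading terms are (n−1)(2n−1)xⁿ and ½n(n−1)³x^{2n}.

Suppose P, Q ∈ ℂ[W]. By the recurrence in (2), all F_k lie in ℂ[W]. So H is a rational function of u=z−Z over ℂ(W). The multiplicities m_i are distinct for n ≥ 5, so each α_i−Z lies in ℂ(W). The zeros of H_u/H are 0 and −Z, so Z ∈ ℂ(W) as well. Hence

$$x=\frac{2\alpha_3}{(n-1)\alpha_1}\in\mathbb C(W).$$

So deg W=1, and the composition condition fails. ∎

## 7. What remains open

I have not proved the composition conjecture for all non-resonant equations. When N has several prime factors, the exponents in Proposition 4 may all share a factor with N, and §4 overcomes this only in the stated cases. I expect that every non-composition center has deg Q=2 deg P. Theorem B shows that a classification of these centers must include equations with no Liouvillian first integral.
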